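\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\epsilon}
\newcommand{\bM}{\partial M}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The spectrum of a truncated gas giant]{Complete asymptotics for the spectrum of a truncated gas giant}
\author{Claude}
\date{Autonomous unpublished manuscript}

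\begin{document}

\begin{abstract}
Remove a boundary layer of width $\e$ from an $n$-manifold with a gas giant metric of order $\alpha$, and impose Dirichlet conditions. Yin \cite{Yin} proved that eigenvalues with a simple limit are polyhomogeneous in $\e$. We obtain a complete asymptotic expansion, with explicit leading term, for every eigenvalue, for all $n\ge2$ and $\alpha\in(0,2)$, and for truncations by any boundary-defining function. Outside an explicit discrete set of resonant $\alpha$, the expansions contain only powers of $\e$. For resonant $\alpha$ their coefficients are algebraic functions of $\log\e$, and for each such $\alpha$ and $n\ge3$ we give an example in which polyhomogeneity fails. We also expand the eigenfunctions, in clusters where necessary, and show that individual eigenfunctions need not converge.
\end{abstract}
\maketitle

\section{Introduction}

Consider a compact connected manifold $M$ of dimension $n\ge2$ with nonempty boundary, together with a boundary-defining function $\rho$. A Riemannian metric $g$ on the interior is a \emph{gas giant metric} of order $\alpha\in(0,2)$ if $\rho^\alpha g$ extends to a smooth Riemannian metric on $M$. The case $n=3$, $\alpha=1$ models sound in a polytropic planet. The \emph{truncations} of $M$ are the sets $M_\e=\{\rho\ge\e\}$, on which $g$ is nonsingular.

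These metrics were introduced by de Hoop, Ilmavirta, Kykk\"anen and Mazzeo \cite{dHIKM}. They proved that the Laplacian has discrete spectrum and that the Dirichlet eigenvalues of $M_\e$ converge to those of $M$, with a bound on the rate. For Weyl laws see \cite{CDHT}, and for exit times from $M_\e$ see \cite{GGTT}.

The most precise result on truncation is due to Yin \cite[Corollary 16.6]{Yin}, who developed a pseudodifferential calculus containing the truncated resolvents. He showed that if an eigenvalue of $M$ is \emph{simple}, then the nearby eigenvalue of $M_\e$ is polyhomogeneous in $\e$, with leading exponent $\gamma=1+\alpha(n/2-1)$, and its eigenfunction is polyhomogeneous on a blow-up of $[0,1)\times M$. In that work $n\ge3$, the metric is in normal form with respect to $\rho$, and, for convenience, $\alpha>2/n$ and $\gamma\notin\Z$. The leading coefficient and the index sets are not computed there. Multiple eigenvalues are left open, with the expectation that classical perturbation theory will handle them. For a rotationally symmetric planet, every nonradial mode is multiple.

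In this paper, we settle the case of arbitrary multiplicity, with no restriction on $n$, $\alpha$ or $\rho$ (Theorem \ref{thm_main}). Every eigenvalue has a complete expansion
\[
\lambda(\e)\sim\lambda+\mu\e^\gamma+\sum_{j\ge1}c_j\,\e^{z_j},
\]
where $\mu>0$ is an eigenvalue of an explicit quadratic form on the boundary. The nature of the $c_j$ depends on whether $\gamma\in\N_0+(2-\alpha)\N_0$, a condition that we call \emph{resonance}. Without resonance, as when $n=3$ and $\alpha=1$, they are constants. With resonance, they are algebraic functions of $\log\e$. For simple eigenvalues we recover Yin's corollary with explicit index sets, and we find that the eigenfunction expansion needs no blow-up.

The form of this result is forced (Theorem \ref{thm_sharp}). For every resonant pair $(n,\alpha)$ with $n\ge3$, there is a truncation whose eigenvalues have no expansion in the functions $\e^z(\log\e)^p$, $p\in\N_0$. For every $(n,\alpha)$, there is a truncation whose eigenfunctions have no limit as $\e\to0$.

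Related questions arise throughout singular perturbation theory. Davies \cite{Dav} derived convergence rates under the removal of a boundary layer from Hardy inequalities, and Jin \cite{Jin} found the rate for the first eigenvalue of conformally compact Einstein metrics, where $\alpha=2$. The leading-order splitting of multiple eigenvalues by small holes is studied in \cite{ALM,FLO}. Nonpolynomial dependence on $\log\e$ is familiar from small holes in planar domains \cite{MNP}. Hintz and Moser \cite{HM} expand simple eigenvalues of deep potential wells and discuss the obstacles presented by multiple ones.

Our proof is a quasimode construction in the tradition of \cite{MNP,Gri}, and does not use the calculus of \cite{Yin}. The main observation is that no boundary layer terms are needed. The Dirichlet condition on $\partial M_\e$ can be met to all orders with bounded functions on $M$ itself, even though these functions need not be square integrable. Treating a whole eigenspace at once reduces the problem to a symmetric matrix, which we diagonalize by Rellich's method \cite{Rel}. The first terms of this matrix are local in $\rho$, and this is what makes the counterexamples possible.

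\section*{On artificial intelligence}

The proofs and text of this paper were produced by an AI model (Claude). They have not been checked by a human referee or a proof assistant.

\section{The truncated gas giant Laplacian}

By \cite[Proposition 2]{dHIKM}, there are a boundary-defining function $x$ and a collar with coordinates $(x,y)$, $y\in\bM$, in which $g=x^{-\alpha}(dx^2+h_x)$. Here $h_x$ is a family of metrics on $\bM$, smooth up to $x=0$. Set
\[
\gamma=1+\alpha(n/2-1),\qquad \sigma=2-\alpha,\qquad \kappa=\min(1,\sigma),\qquad D=x\partial_x .
\]
Write $H=-\Delta_g$ for the nonnegative Laplacian. In the collar,
\[
dV_g=x^{\sigma-\gamma-1}dx\,dV_{h_x},\qquad
|du|_g^2\,dV_g=x^{1-\gamma}\big(|\partial_xu|^2+|d_yu|^2_{h_x}\big)dx\,dV_{h_x}.
\]
With $q=\partial_x\log\sqrt{\det h_x}$, it follows that
\begin{equation}\label{eq_operator}
-x^\sigma(H-\lambda)=D(D-\gamma)+R,\qquad R=xqD+x^2\Delta_{h_x}+\lambda x^\sigma .
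\end{equation}

Let $\rho$ be any boundary-defining function. For small $\e$, the boundary of $M_\e=\{\rho\ge\e\}$ is a graph
\[
x=\e\,w(\e,y),
\]
with $w$ smooth and positive up to $\e=0$. By the inverse function theorem, every such $w$ comes from some $\rho$. Put $w_0=w(0,\cdot)=(x/\rho)|_{\bM}$.

We use the Friedrichs extension of $H$, whose form domain $\cH$ is the closure of $C_c^\infty(M^\circ)$. (For $\alpha>2/n$ it is the only self-adjoint extension \cite{dHIKM}.) Integrating $\partial_x(x^{-\gamma}u^2)$ and applying Cauchy--Schwarz gives the Hardy inequality
\begin{equation}\label{eq_hardy}
r^{-\gamma}\|u(r)\|^2+\int_0^r x^{-1-\gamma}\|u(x)\|^2dx\le C\int_0^rx^{1-\gamma}\|\partial_xu(x)\|^2dx,\qquad u\in\cH,
\end{equation}
where the norms are in $L^2(\bM)$ and $C$ is independent of small $r$. Thus the mass of $u$ in $\{x<r\}$ is at most $Cr^\sigma$ times its energy there. Consequently $\cH$ embeds compactly in $L^2(dV_g)$, and the spectrum is a sequence $0<\lambda_1\le\lambda_2\le\cdots$. Let $H_\e$ be the Dirichlet Laplacian of $M_\e$, with eigenvalues $\lambda_j(\e)$. By the min-max principle, $\lambda_j(\e)\downarrow\lambda_j$ as $\e\downarrow0$.

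Throughout, $\lambda=\lambda_{k+1}=\dots=\lambda_{k+d}$ is an eigenvalue of multiplicity $d$. Its real eigenspace is $E$, and $\Phi=(\phi_1,\dots,\phi_d)$ is an orthonormal basis of $E$, written as a row vector.

\subsection{Some notation}

Define
\[
\Lambda=\N_0+\sigma\N_0,\qquad \Gamma=\Z+\sigma\Z+\gamma\Z,\qquad \ell=\log(1/\e).
\]
The pair $(n,\alpha)$ is \emph{resonant} if $\gamma\in\Lambda$. For $n\ge3$ this means $\alpha=2(i+2j-1)/(n+2j-2)$ for some $i,j\in\N_0$, and these values form a discrete subset of $(0,2)$.

In the nonresonant case let $\K=\R$. In the resonant case let $\K$ be the field of germs at $\ell=+\infty$ of real-valued analytic functions that are algebraic over $\R(\ell)$. This field is real closed, it is closed under $d/d\ell$, and its elements grow at most polynomially \cite{BCR}. Let $\cM$ be the set of monomials
\[
\e^{z+j\gamma}\ell^p,\qquad z\in\Lambda,\quad j,p\in\N_0,\quad p\le j,
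\]
with $p=0$ in the nonresonant case. It is closed under multiplication.

Let $\cA^s$ consist of the smooth functions on $M^\circ$ that remain $\cO(x^s)$ under repeated application of vector fields tangent to $\bM$. Let $\cF\subset\cA^0$ consist of the functions with an expansion
\[
u\sim\sum_{z\in\Lambda}x^z\big(a_z+b_zx^\gamma+c_zx^\gamma\log x\big),\qquad a_z,b_z,c_z\in C^\infty(\bM),
\]
with remainders measured in the spaces $\cA^s$, and with all $c_z=0$ in the nonresonant case. Let $\cF_+\subset\cF\cap L^2(dV_g)$ consist of the functions with an expansion $\sum_{z\in\Lambda}b_zx^{\gamma+z}$. We will see that $E\subset\cF_+$, so we may define
\begin{equation}\label{eq_Q}
b(\phi)=(x^{-\gamma}\phi)|_{\bM},\qquad
Q(\phi,\phi')=\gamma\int_{\bM}w_0^\gamma\,b(\phi)\,b(\phi')\,dV_{h_0},\qquad \phi,\phi'\in E.
\end{equation}
From now on $b_i$ denotes $b(\phi_i)$, and we omit $dV_{h_0}$ from integrals over $\bM$.

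\begin{definition}
Let $u(\e)$ be a function on $M_\e$ for each small $\e>0$. Let $z_0\le z_1\le\cdots\to\infty$, $c_j\in\K$ and $u_j\in\cF$. We write $u\sim\sum_j\e^{z_j}c_j(\ell)u_j$ if
\[
u-\sum_{j<J}\e^{z_j}c_j(\ell)u_j=\cO(\e^s)\quad\text{uniformly on $M_\e$, for all $J$ and all $s<z_J$.}
\]
The expansion is \emph{conormal} if these bounds persist under repeated application of $\e\partial_\e$ and of vector fields on $M$ tangent to $\bM$. It is \emph{of type $\cM$} if it is conormal and each $\e^{z_j}c_j(\ell)$ lies in $\cM$. We call $u$ \emph{negligible} if it has the conormal expansion $0$. The same terms apply to functions of $\e$ alone.
\end{definition}

Since $x\gtrsim\e$ on $M_\e$, a function is negligible exactly when all its ordinary derivatives are $\cO(\e^\infty)$. A function of type $\cM$ is in particular polyhomogeneous on the region $\{\rho\ge\e\}$ of the blow-up of $[0,1)\times M$ at $\{0\}\times\bM$.

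\subsection{Main results}

We shall prove the following two theorems.

\begin{theorem}\label{thm_main}
Let $n\ge2$ and $\alpha\in(0,2)$, and let $\rho$ be any boundary-defining function. Then $Q$ is positive definite on $E$. Let $0<\mu_1\le\dots\le\mu_d$ be its eigenvalues.
\begin{enumerate}
\item[(a)] For $1\le i\le d$ there are exponents $\gamma<z_{i1}<z_{i2}<\cdots\to\infty$ in $\Gamma$ and coefficients $c_{ij}\in\K$ such that
\begin{equation}\label{eq_main}
\lambda_{k+i}(\e)\sim\lambda+\mu_i\e^\gamma+\sum_{j\ge1}c_{ij}(\ell)\,\e^{z_{ij}}.
\end{equation}
The derivative $\lambda_{k+i}'(\e)$, which exists almost everywhere, has the termwise differentiated expansion.
\item[(b)] Group these eigenvalues into \emph{clusters}, two being in the same cluster if their expansions agree. The spectral subspace of $H_\e$ belonging to a cluster has an orthonormal basis whose elements have conormal expansions with exponents in $\Gamma$. If the cluster has one element, the basis is an eigenfunction and \eqref{eq_main} is conormal.
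\item[(c)] If $\mu_i$ is a simple eigenvalue of $Q$, then $\e^{-\gamma}(\lambda_{k+i}(\e)-\lambda)$ and a corresponding unit eigenfunction are of type $\cM$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Let $n\ge3$ and let $(n,\alpha)$ be resonant. There are $(M,g,\rho)$, with a double eigenvalue $\lambda_2=\lambda_3$, and $N\in\N$ with the following property. Each of $\lambda_2(\e),\lambda_3(\e)$ is a finite linear combination of functions $\e^z\ell^p$, $p\in\N_0$, plus a remainder asymptotic to a nonzero multiple of $\e^{2N}/\ell$. In particular, neither has a polyhomogeneous expansion.
\item[(b)] Let $n\ge2$ and $\alpha\in(0,2)$. There is $(M,g,\rho)$, with a double eigenvalue $\lambda_2=\lambda_3$, such that no family of unit eigenfunctions of $H_\e$ with eigenvalues tending to $\lambda_2$ converges in $L^2(dV_g)$ as $\e\to0$. Moreover, along a sequence $\e_N\to0$, both $|\lambda_2''(\e_N)|$ and $|\lambda_3''(\e_N)|$ grow faster than every power of $1/\e_N$.
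\end{enumerate}
\end{theorem}

Thus, for $n\ge3$, all eigenvalues of all truncations have expansions in the functions $\e^z\ell^p$, $p\in\N_0$, if and only if $(n,\alpha)$ is nonresonant.

\section{The model problem}

The construction uses a single model problem, posed on $M$ itself.

\subsection{Boundary asymptotics}

Regularity statements like the next one are usually obtained from the $0$-calculus, as in \cite{dHIKM}. We give a direct proof, which covers all $\alpha$ and yields the index set we need.

\begin{lemma}\label{lem_regularity}
If $v\in\cH$ and $(H-\lambda)v=f\in\cF_+$ in $M^\circ$, then $v\in\cF_+$. In particular, $E\subset\cF_+$.
\end{lemma}

\begin{proof}
Let $\cH_r$ be the closure in $\cH$ of $C_c^\infty((0,r)\times\bM)$. By \eqref{eq_hardy}, the quadratic form of $H-\lambda$ is coercive on $\cH_r$ for small $r$. Since $v$ is smooth in $M^\circ$, multiplying it by a cutoff lets us assume that $v\in\cH_r$.

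Given vector fields $V_1,\dots,V_m$ on $\bM$, let $\Theta_t=e^{t_1V_1}\circ\dots\circ e^{t_mV_m}$ act on the collar, fixing $x$. Then $\Theta_t^*v\in\cH_r$ solves the same equation with $h_x$ and $f$ replaced by $\Theta_t^*h_x$ and $\Theta_t^*f$. The associated forms on $\cH_r$ are coercive and depend smoothly on $t$ in norm, and the right-hand sides depend smoothly on $t$ in $L^2(dV_g)$. Hence $t\mapsto\Theta_t^*v$ is smooth into $\cH_r$, so all tangential derivatives of $v$ lie in $\cH_r$. By \eqref{eq_hardy} and Sobolev embedding on $\bM$, they are all $\cO(x^{\gamma/2})$. Now \eqref{eq_operator} gives $D^2v+(xq-\gamma)Dv=\cO(x^{\gamma/2})$ in every $C^m(\bM)$. Interpolation on unit intervals in $\log x$ gives the same bound for $Dv$, and differentiating the equation gives $v\in\cA^{\gamma/2}$.

Suppose that $v=v_1+v_2$ with $v_1\in\cF_+$, $v_2\in\cA^s$ and $s\ge\gamma/2$. The function $-Rv_1-x^\sigma f\in\cF_+$ has no $x^\gamma$ term. It therefore agrees to infinite order with $D(D-\gamma)v_3$ for some $v_3\in\cF_+$. Since $R\cA^s\subset\cA^{s+\kappa}$, we get $D(D-\gamma)(v-v_3)\in\cA^{s+\kappa}$. Integrating twice, and using that $v-v_3\in\cA^{\gamma/2}$, gives
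\[
v-v_3\in x^\gamma C^\infty(\bM)+\cA^{s+\kappa/2}.
\]
By induction, $v\in\cF_++\cA^s$ for every $s$.
\end{proof}

Inserting the expansion of $\phi\in E$ into \eqref{eq_operator} determines each coefficient from the earlier ones. Thus
\begin{equation}\label{eq_S}
\phi\sim\sum_{z\in\Lambda}x^{\gamma+z}S_zb(\phi),
\end{equation}
where the $S_z$ are differential operators on $\bM$ and $S_0=1$.

\subsection{Unique continuation}

The next lemma shows that $Q$ is positive definite. It is an analogue of a theorem of Mazzeo for $\alpha=2$ \cite{Maz}, and the proof uses a frequency function as in \cite{GL}.

\begin{lemma}\label{lem_ucp}
If $\phi\in E$ and $b(\phi)$ vanishes on a component $\Sigma$ of $\bM$, then $\phi=0$.
\end{lemma}

\begin{proof}
By \eqref{eq_S}, $\phi$ vanishes to infinite order at $\Sigma$. Integrating over $\{x\}\times\Sigma$ against $dV_{h_x}$, define
\[
I=\int\phi^2,\qquad J=\int\phi\,D\phi,\qquad X=\int(D\phi)^2,\qquad Y=x^2\int|d_y\phi|^2_{h_x},
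\]
and put $Z(x)=x^\gamma\int_0^xt^{-\gamma-1}(X+Y)(t)\,dt$. Suppose $\phi\ne0$. By interior unique continuation, $Z>0$ for all small $x>0$. From \eqref{eq_operator},
\begin{align*}
DI&=2J+\cO(x)I,\\
(D-\gamma)J&=X+Y-\lambda x^\sigma I,\\
(D-\gamma)(X-Y)&=\gamma X+(\gamma-2)Y-2\lambda x^\sigma J+\cO(x)(X+Y).
\end{align*}
By \eqref{eq_hardy} we have $I\le CZ$, and integrating the second identity from $0$ gives $J=(1+\cO(x^\sigma))Z$. So $J$ and $I$ are positive for small $x$. Integrating the third identity then gives $X-Y\le(\gamma+Cx)Z\le(\gamma+C'x^\kappa)J$. Hence
\[
DJ=2X+\gamma J-(X-Y)-\lambda x^\sigma I\ge2X-Cx^\kappa J .
\]
As $J^2\le IX$, we find that $D\log(J/I)\ge2X/J-2J/I-Cx^\kappa\ge-Cx^\kappa$. Therefore $J/I$ is bounded above as $x\to0$. So $D\log I\le C$ and $I\ge cx^C$, which contradicts the infinite-order vanishing.
\end{proof}

\subsection{Solving the model problem}

An element $u\in\cF$ need not lie in $L^2(dV_g)$. However, $\langle u,\phi\rangle=\int u\phi\,dV_g$ converges for $\phi\in E$, because the integrand is $\cO(x^{\sigma-1})$. So the condition $u\perp E$ makes sense. On $\cF$ we regard $H$ as a differential operator.

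\begin{proposition}\label{prop_model}
For $f\in\cF$ and $a\in C^\infty(\bM)$ there is a unique pair $(u,e)\in\cF\times E$ such that
\[
(H-\lambda)u=f+e,\qquad u|_{\bM}=a,\qquad u\perp E.
\]
Moreover,
\begin{equation}\label{eq_green}
\langle f+e,\phi\rangle=-\gamma\int_{\bM}a\,b(\phi),\qquad\phi\in E.
\end{equation}
\end{proposition}

\begin{proof}
We first solve $(D(D-\gamma)+R)u=-x^\sigma f$ formally, starting from $u=a$ and removing the lowest-order part $x^z(c+c'\log x)$ of the error at each step. Here $z>0$. If $z\ne\gamma$, then $D(D-\gamma)$ is invertible on expressions of this form, and no logarithm is created when $c'=0$. If $z=\gamma$, the error comes from terms of $u$ and $f$ of order less than $\gamma$. These have exponents in $\Lambda$ and no logarithms, so $\gamma\in\Lambda$ and $c'=0$. We then use $D(D-\gamma)(x^\gamma\log x)=\gamma x^\gamma$.

Borel's lemma gives $u_0\in\cF$ with $u_0|_{\bM}=a$ such that $f_0=(H-\lambda)u_0-f$ vanishes to infinite order at $\bM$. Let $e$ be the orthogonal projection of $f_0$ onto $E$. There is $v\in\cH$ with $(H-\lambda)v=e-f_0$, and $v\in\cF_+$ by Lemma \ref{lem_regularity}. Subtracting a suitable element of $E$ from $u_0+v$ gives $u$.

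For any solution, Green's formula gives
\[
\int_{x\ge r}(f+e)\phi\,dV_g=r^{-\gamma}\int_{x=r}(\phi\,Du-u\,D\phi)\,dV_{h_r}.
\]
Since $Du\to0$ at $\bM$, letting $r\to0$ proves \eqref{eq_green}. If $f=0$ and $a=0$, this shows that $e=0$. The leading term of $u$ is then annihilated by $D(D-\gamma)$, so $u\in\cA^\gamma$. Cutting off at distance $r$ from $\bM$ costs energy $\cO(r^\gamma)$, so $u\in\cH$. Thus $u\in E$, and hence $u=0$.
\end{proof}

The recursion in this proof also shows that, if $u\in\cF$, $u|_{\bM}=a$ and $(H-\lambda)u\in E$, then
\begin{equation}\label{eq_T}
u-\sum_{z\in\Lambda,\ z<\gamma}x^zT_za-x^\gamma\log x\;Pa\in\cA^\gamma .
\end{equation}
Here $T_z$ and $P$ are differential operators on $\bM$, with $T_0=1$, and $P=0$ in the nonresonant case. The operator $P$ is analogous to the obstruction operators of \cite{GZ}.

\section{The formal solution}

\subsection{Construction}

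For a vector space $\mathcal V$, let $\mathcal V[[\cM]]$ be the space of formal series $\sum_{m\in\cM}m\,v_m$ with $v_m\in\mathcal V$. The \emph{order} of a series is the least exponent of $\e$ occurring in it. Only finitely many monomials have order below a given bound, and all except $1$ have order at least $\kappa$.

Substituting $x=\e w(\e,y)$ into the expansion of $u\in\cF$, and Taylor expanding $w$ in $\e$, gives a \emph{formal trace} $\tau u\in C^\infty(\bM)[[\cM]]$. Extend $\tau$ termwise to $\cF[[\cM]]$. The map $u\mapsto\tau u-u|_{\bM}$ raises the order by at least $\kappa$. For $\phi\in E$, the series $\e^{-\gamma}\tau\phi$ lies in $C^\infty(\bM)[[\cM]]$ and has constant term $w_0^\gamma b(\phi)$.

\begin{proposition}\label{prop_formal}
There are a unique row vector $W\in\cF^d[[\cM]]$, with all coefficients orthogonal to $E$, and a unique $B\in\R^{d\times d}[[\cM]]$ such that $U=\Phi+\e^\gamma W$ satisfies
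\[
HU=U(\lambda+\e^\gamma B),\qquad\tau U=0.
\]
With $a_j=W_j|_{\bM}$, we have
\begin{equation}\label{eq_B}
B_{ij}=-\gamma\int_{\bM}b_i\,a_j .
\end{equation}
The constant term of $B$ is the matrix of $Q$.
\end{proposition}

\begin{proof}
The two equations are equivalent to
\begin{equation}\label{eq_fixed}
(H-\lambda)W=\e^\gamma WB+\Phi B,\qquad W|_{\bM}=-\e^{-\gamma}\tau\Phi-(\tau W-W|_{\bM}).
\end{equation}
Given $(W,B)$, apply Proposition \ref{prop_model} termwise, with $f=\e^\gamma WB$ and with $a$ equal to the right side of the second equation. Write the solution as $(u,e)=(W',\Phi B')$, and set $\cT(W,B)=(W',B')$. The solutions of \eqref{eq_fixed} orthogonal to $E$ are the fixed points of $\cT$. This map raises the order of differences by at least $\kappa$, so it has exactly one fixed point. Formula \eqref{eq_B} follows from \eqref{eq_green}, because $WB\perp E$. The constant term of $a_j$ is $-w_0^\gamma b_j$, which gives the last claim.
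\end{proof}

\subsection{The first terms}

The terms of $B$ up to and including the first logarithm are local. Suppose that $w=w(y)$ is independent of $\e$. For $z\in\Lambda$ with $z<\gamma$, let $L_z[w]$ be the coefficient of $\e^z$ in the formal series of differential operators
\[
\Big(\sum_{z\in\Lambda,\ z<\gamma}\e^zw^zT_z\Big)^{-1}\sum_{z\in\Lambda}\e^zw^{\gamma+z}S_z,
\]
and let $L_\gamma[w]=w^\gamma Pw^\gamma$. These operators depend locally on $w$, and
\begin{equation}\label{eq_homog}
L_z[sw]=s^{\gamma+z}L_z[w]\qquad\text{for constants }s>0 .
\end{equation}
Write $\equiv$ for equality modulo the monomial $\e^\gamma$ and monomials of higher order.

\begin{lemma}\label{lem_local}
If $w$ is independent of $\e$, then
\[
B_{ij}\equiv\gamma\sum_{z\in\Lambda,\ z<\gamma}\e^z\int_{\bM}b_i\,L_z[w]b_j+\gamma\,\e^\gamma\ell\int_{\bM}b_i\,L_\gamma[w]b_j .
\]
\end{lemma}

\begin{proof}
By \eqref{eq_fixed}, $H-\lambda$ maps each coefficient of $W_j$ of order less than $\gamma$ into $E$, so \eqref{eq_T} applies to it. For the other coefficients, only the boundary value matters modulo $\equiv$. Hence $\tau U=0$ gives
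\[
\sum_{z<\gamma}\e^zw^zT_za_j-\e^\gamma\ell\,w^\gamma Pa_j\equiv-\sum_z\e^zw^{\gamma+z}S_zb_j .
\]
Thus $a_j\equiv-\sum_{z<\gamma}\e^zL_z[w]b_j-\e^\gamma\ell\,L_\gamma[w]b_j$. Now use \eqref{eq_B}.
\end{proof}

\begin{lemma}\label{lem_perturb}
Let $N\in\N$ and $v\in C^\infty(\bM)$. Replacing $w^\gamma$ by $w^\gamma+\e^Nv$ changes $B_{ij}$ by $\gamma\e^N\int_{\bM}v\,b_ib_j$ plus terms of higher order.
\end{lemma}

\begin{proof}
Mark the new objects with tildes. Then $(\tilde\tau-\tau)W$ has order greater than $N$, while $\e^{-\gamma}(\tilde\tau-\tau)\phi_j$ equals $\e^Nvb_j$ plus terms of higher order. Since $\tilde\cT$ raises the order of differences, $(\tilde W,\tilde B)-(W,B)$ has the same leading part as $(\tilde\cT-\cT)(W,B)$. So $\tilde a_j-a_j$ equals $-\e^Nvb_j$ plus terms of higher order, and \eqref{eq_B} applies.
\end{proof}

\section{Solving away the error}

We now pass from the formal solution to the true spectral subspace. The error is negligible, so estimates that lose powers of $\e$ suffice. Fix a cutoff $\chi(x)$, supported in the collar and equal to $1$ near $\bM$.

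\begin{lemma}\label{lem_resolvent}
If $f$ is negligible, then so is $(H_\e-\xi)^{-1}f$, uniformly for $\xi$ in compact subsets of $\C\setminus\mathrm{spec}(H)$.
\end{lemma}

\begin{proof}
Since $\lambda_j(\e)\downarrow\lambda_j$, the resolvent is uniformly bounded on $L^2(M_\e,dV_g)$ for small $\e$. Identify $M$ with $M_\e$ by $(x,y)\mapsto(x+\e w(\e,y)\chi(x),y)$. These diffeomorphisms are smooth up to $\e=0$, so they preserve negligibility. Let $\mathcal L_\e$ be the pullback of $x^{-\alpha}(H-\xi)$, with Dirichlet conditions. Its principal part is elliptic and smooth up to $\e=0$. Every derivative of its remaining coefficients is bounded by a power of $1/\e$. In the ordinary Sobolev spaces of $M$, the elliptic estimate and interpolation therefore give
\[
\|u\|_{H^{m+2}}\le C\big(\|\mathcal L_\e u\|_{H^m}+\e^{-N}\|u\|_{L^2}\big)\le C'\e^{-N'}\|\mathcal L_\e u\|_{H^m}
\]
for $u$ vanishing on $\bM$, with $N,N'$ depending on $m$. By the identity $\partial_\e\mathcal L_\e^{-1}=-\mathcal L_\e^{-1}(\partial_\e\mathcal L_\e)\mathcal L_\e^{-1}$, all $\e$-derivatives of $\mathcal L_\e^{-1}$ obey bounds of the same kind. The lemma follows by Sobolev embedding.
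\end{proof}

\begin{proposition}\label{prop_reduction}
The spectral subspace of $H_\e$ belonging to $\lambda_{k+1}(\e),\dots,\lambda_{k+d}(\e)$ has an orthonormal basis $\Psi$ of type $\cM$, with $\Psi\to\Phi$ in $L^2(dV_g)$, such that
\[
H_\e\Psi=\Psi(\lambda+\e^\gamma K(\e)).
\]
The matrix $K$ is symmetric and of type $\cM$, and $K(0)$ is the matrix of $Q$. The formal series of $K$ is conjugate to $B$.
\end{proposition}

\begin{proof}
Use Borel's lemma to realize $W$ and $B$ as functions of type $\cM$, and keep the same notation. Since $\tau U=0$, the function $U(\e,\e w(\e,y),y)$ is $\cO(\e^\infty)$ with all its derivatives. Subtract its product with $\chi(x)$ from $U$, so that $U$ vanishes on $\partial M_\e$. Put $A=\lambda+\e^\gamma B$. By \eqref{eq_operator}, $H$ loses at most a factor $\e^{-\sigma}$ in conormal estimates on $M_\e$. Hence $f=HU-UA$ is negligible.

Let $\Pi_\e$ be the projector onto the spectral subspace. Integrate the identity
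\[
(\xi-H_\e)^{-1}U=U(\xi-A)^{-1}+(\xi-H_\e)^{-1}f\,(\xi-A)^{-1}
\]
over a small fixed circle about $\lambda$. By Lemma \ref{lem_resolvent}, $\Pi_\e U-U$ is negligible. So we may replace $U$ by $\Pi_\e U$.

We claim that the Gram matrix $G=\int_{M_\e}U^TU\,dV_g$ is $1$ plus $\e^\gamma$ times a matrix of type $\cM$. Integration over $M_\e$ loses at most $\e^{-\gamma}$ in conormal estimates, so we may work term by term. For $u,u'\in\cF$, the density $uu'dV_g$ expands in terms $x^{\sigma-\gamma-1}m(x)c(y)\,dx\,dV_{h_0}$, where $m\in\cM$ is evaluated at $x$. Integrating such a term over $x\ge\e w$ gives a constant plus $\e^{\sigma-\gamma}$ times a function of type $\cM$, unless $m$ has order $\gamma-\sigma$. In that case $m$ has no logarithm, $\gamma\in\Lambda$, and we get a multiple of $\ell$ plus a smooth function of $\e$. In all cases
\[
\e^\gamma\int_{M_\e}uu'\,dV_g\quad\text{is of type }\cM .
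\]
For $\phi,\phi'\in E$, the same computation shows that $\int_{M_\e}\phi u\,dV_g$ and $\e^{-\gamma}\int_{M\setminus M_\e}\phi\phi'\,dV_g$ are of type $\cM$. This proves the claim, and also shows that $U\to\Phi$ in $L^2(dV_g)$.

Set $\Psi=UG^{-1/2}$. Its $d$ entries are orthonormal and lie in the range of $\Pi_\e$, which has dimension $d$. The matrix of $H_\e$ in this basis is symmetric, and it equals $\lambda+\e^\gamma G^{1/2}BG^{-1/2}$ up to a negligible error.
\end{proof}

\section{Results about the spectrum}

\subsection{Formal diagonalization}

Let $\mathcal S$ be the ring of formal series $\sum_zc_z\e^z$ with $c_z\in\K$ and $z\in\Gamma\cap[0,\infty)$, having finitely many nonzero terms below any given order. It contains $\R[[\cM]]$. The next proof is Rellich's induction \cite{Rel}; see \cite{KO} for a spectral theorem over fields of power series.

\begin{lemma}\label{lem_diagonal}
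For every symmetric matrix $K$ over $\mathcal S$, there is a matrix $V$ over $\mathcal S$ such that $V^TV=1$ and $V^TKV$ is diagonal.
\end{lemma}

\begin{proof}
We use induction on the size $d$. If $K$ is scalar there is nothing to prove. Otherwise subtract $(\tr K)/d$ and divide by the lowest remaining power of $\e$. The exponents stay in the group $\Gamma$. The order-zero part $K_0$ is now a nonzero traceless symmetric matrix over $\K$. As $\K$ is real closed, an orthogonal matrix over $\K$ diagonalizes $K_0$. Its diagonal entries $k_i$ are not all equal, so we can divide the indices into two nonempty blocks with $k_i\ne k_j$ for $i,j$ in different blocks.

Let $\e^zC$ be the lowest-order term of the off-diagonal blocks of $K$, so $z>0$. Set $X_{ij}=-C_{ij}/(k_i-k_j)$ for $i,j$ in different blocks, and $X_{ij}=0$ otherwise. Then $X$ is skew-symmetric and $[K_0,X]=-C$. Conjugation by the orthogonal matrix $\exp(\e^zX)$ removes $\e^zC$ and otherwise changes only terms of order greater than $z$.

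Repeat this step. All exponents stay in the semigroup generated by the exponents of the normalized matrix, and this semigroup has finitely many elements below any bound. So the product of the conjugating matrices converges in $\mathcal S$, and it makes $K$ block diagonal. Apply the inductive hypothesis to each block.
\end{proof}

\subsection{Eigenvalues and eigenfunctions}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The form $Q$ is positive definite by Lemma \ref{lem_ucp}. Apply Lemma \ref{lem_diagonal} to the series of the matrix $K$ in Proposition \ref{prop_reduction}. Elements of $\K$ and their derivatives grow at most polynomially in $\ell$, so Borel's lemma realizes every element of $\mathcal S$ as a conormal expansion. Realize $V$ in this way, and make it exactly orthogonal by passing to $V(V^TV)^{-1/2}$, which is a negligible change. Realize the diagonal entries as functions $m_i(\e)$, using the same function for equal series. Then
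\[
V^TKV=\operatorname{diag}(m_1,\dots,m_d)+\text{negligible}.
\]
A nonzero element of $\K$ has constant sign for large $\ell$, and its reciprocal grows at most polynomially. So we may assume that $m_1\le\dots\le m_d$ for small $\e$, and that distinct $m_i$ differ by at least $\e^{N_0}$ for some $N_0$. The order-zero terms of the $m_i$ are the eigenvalues $\mu_i$ of $K(0)$. By Weyl's inequality,
\[
\lambda_{k+i}(\e)=\lambda+\e^\gamma m_i(\e)+\cO(\e^\infty),
\]
which is \eqref{eq_main}.

Fix a cluster, with common function $m$. On the circle $|\xi-m(\e)|=\e^{N_0}/2$, the resolvent of $\operatorname{diag}(m_i)$ and its $\e$-derivatives are bounded by powers of $1/\e$. By the Riesz formula, the spectral projector of $V^TKV$ for the cluster differs negligibly from a coordinate projector. Apply it to the corresponding coordinate vectors and orthonormalize, which changes these vectors negligibly. Multiplying by $\Psi V$ gives the basis required in (b). In this basis $H_\e$ acts as $\lambda+\e^\gamma m$ plus a negligible symmetric matrix. By Weyl's inequality, the ordered eigenvalues of that matrix have Lipschitz constant $\cO(\e^\infty)$ on $(0,\e]$. If its size is one, it is a negligible function. This completes (a) and (b).

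If $\mu_i$ is simple, the nearby eigenvalue of $K$ and a unit eigenvector are real-analytic functions of the entries of $K-K(0)$. They are therefore of type $\cM$, and (c) follows from Proposition \ref{prop_reduction}.
\end{proof}

The physical case is nonresonant.

\begin{corollary}
Let $n=3$ and $\alpha=1$. Then every eigenvalue of every truncation has a complete expansion in powers of $\e^{1/2}$, without logarithms. If $\lambda$ is simple and $\rho=x$, then
\[
\lambda_{k+1}(\e)=\lambda+\frac32\,\e^{3/2}\int_{\bM}b_1^2-\frac9{10}\,\e^{5/2}\int_{\bM}\big(4\lambda+q|_{x=0}\big)b_1^2+\cO(\e^3).
\]
\end{corollary}

\begin{proof}
Here $\gamma=3/2$, $\Lambda=\N_0$ and $\Gamma=\frac12\Z$. From \eqref{eq_operator}, $T_1=2\lambda$ and $S_1=-(3q|_{x=0}+2\lambda)/5$. Apply Lemma \ref{lem_local}, with $L_1[1]=S_1-T_1$.
\end{proof}

On any gas giant, however symmetric, a generic truncation separates all eigenvalues at first order. The argument follows the usual pattern for generic simplicity; compare \cite{Uhl}.

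\begin{corollary}
Fix $(M,g)$. For a residual set of positive functions $w_0\in C^\infty(\bM)$, part \textup{(c)} of Theorem \ref{thm_main} applies to every $\lambda_j(\e)$ whenever $(x/\rho)|_{\bM}=w_0$.
\end{corollary}

\begin{proof}
For each $\lambda$, simplicity of the spectrum of $Q$ is an open condition on $w_0$. By Baire's theorem it suffices to show that it is dense. Suppose $\phi_1,\phi_2$ are orthonormal eigenvectors of $Q$ with the same eigenvalue. By Lemma \ref{lem_ucp}, one of $b_1b_2$ and $b_1^2-b_2^2$ is not identically zero; call it $v$. The form $\int v\,b(\cdot)b(\cdot)$ is then not scalar on this eigenspace of $Q$. So replacing $w_0^\gamma$ by $w_0^\gamma+tv$, for small $t\ne0$, increases the number of distinct eigenvalues of $Q$. Repeat at most $d-1$ times.
\end{proof}

\section{Failure of polyhomogeneity}

\subsection{A gas giant with a double eigenvalue}

Let $M=[0,1]\times(\R/2\pi\Z)^{n-1}$, with coordinates $(t,\theta,\theta_2,\dots,\theta_{n-1})$. Let $x=x(t)$ be smooth and positive on $(0,1)$, equal to $t$ near $0$ and to $1-t$ near $1$. For $\omega>0$ set
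\[
g=x^{-\alpha}\big(dt^2+\omega^{-1}d\theta^2+e^{2t}d\theta_2^2+d\theta_3^2+\dots+d\theta_{n-1}^2\big),
\]
keeping only the first two terms if $n=2$. Let $\Sigma=\{t=0\}$. On the other boundary component we always take $w=1$.

On the Fourier mode $(m,m_2,\dots,m_{n-1})$, the operator $H$ acts as
\[
H^0+x^\alpha\big(\omega m^2+e^{-2t}m_2^2+m_3^2+\dots+m_{n-1}^2\big),
\]
where $H^0$ is a Sturm--Liouville operator independent of $\omega$. The lowest eigenvalue of the mode $(m,0,\dots,0)$ is simple and strictly increasing in $|m|$, and it tends to $\lambda_1$ as $\omega\to0$. All remaining eigenvalues stay a fixed distance above $\lambda_1$. So for small $\omega$ we have $\lambda_1<\lambda_2=\lambda_3<\lambda_4$. Take $\lambda=\lambda_2$, with
\[
\Phi=\big(F(t)\cos\theta,\ F(t)\sin\theta\big).
\]
On each boundary component, $(b_1,b_2)$ is a constant multiple of $(\cos\theta,\sin\theta)$. The constant is nonzero by Lemma \ref{lem_ucp}. The operators $S_z,T_z,P$ are polynomials in $\partial_\theta^2,\partial_{\theta_2}^2,\dots$ with constant real coefficients.

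\begin{lemma}\label{lem_p}
Let $n\ge3$ and let $(n,\alpha)$ be resonant. If $\omega$ is small, then on $\Sigma$ we have $Pe^{i\theta}=p\,e^{i\theta}$ with $p\ne0$.
\end{lemma}

\begin{proof}
Near $\Sigma$ we have $q=1$. Write $T_ze^{i\theta}=u_ze^{i\theta}$, with $u_0=1$ and $u_z=0$ for $z\notin\Lambda$. By \eqref{eq_operator},
\[
z(\gamma-z)u_z=(z-1)u_{z-1}+\lambda u_{z-\sigma}-\omega u_{z-2},\qquad0<z<\gamma,
\]
and $-\gamma p$ is the right side at $z=\gamma$. So $-\gamma p$ is a sum over paths from $0$ to $\gamma$ made of steps $z\to z+1$, $z\to z+\sigma$ and $z\to z+2$, which have weights $z$, $\lambda$ and $-\omega$ respectively. Each path contributes the product of its weights times a positive constant independent of $\lambda$ and $\omega$.

Suppose some path has a $\sigma$-step. Then some path begins with a $\sigma$-step and has no $2$-steps. Paths without $2$-steps contribute nonnegatively, and $\lambda\to\lambda_1>0$ as $\omega\to0$. So $-\gamma p$ has a positive limit.

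Otherwise $\gamma$ is an integer, at least $2$ because $n\ge3$, and $p$ is a polynomial in $\omega$ alone. A $1$-step from $0$ has weight zero. So the linear coefficient of $p$ comes from the single path with steps $2,1,\dots,1$, and it is nonzero.
\end{proof}

\subsection{Inverse logarithms}

\begin{proof}[Proof of Theorem \ref{thm_sharp}\textup{(a)}]
Fix $\omega$ as in Lemma \ref{lem_p}. We first find $w=w(\theta,\theta_2)$ on $\Sigma$, even in $\theta$, for which $B_{11}-B_{22}$ begins with a logarithm. Define
\[
e_z[w](\theta_2)=\int_0^{2\pi}\big(\cos\theta\;L_z[w]\cos\theta-\sin\theta\;L_z[w]\sin\theta\big)\,d\theta .
\]
This depends only on $w$ near the given value of $\theta_2$. It changes sign when $w$ is translated by $\pi/2$ in $\theta$, so it vanishes on any open $\theta_2$-interval where $w$ is independent of $\theta$. For the same reason, the other boundary component does not contribute to $B_{11}-B_{22}$ in Lemma \ref{lem_local}. Up to a common nonzero factor, the coefficients of $B_{11}-B_{22}$ in that lemma are thus the numbers $\int e_z[w]\,d\theta_2$.

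Let $\eta(\theta_2)\not\equiv0$ be smooth with small support and $0\le\eta<1$. Define $w_*$ by $w_*^\gamma=1+\eta\cos2\theta$. Then
\[
w_*^\gamma\cos\theta=(1+\tfrac\eta2)\cos\theta+\tfrac\eta2\cos3\theta,\qquad
w_*^\gamma\sin\theta=(1-\tfrac\eta2)\sin\theta+\tfrac\eta2\sin3\theta .
\]
The operator $P$ is symmetric and acts identically on the cosine and sine modes of each frequency. Hence
\[
\int e_\gamma[w_*]\,d\theta_2=2\pi p\int\eta\,d\theta_2\ne0 .
\]

Let $z_1<\dots<z_r=\gamma$ enumerate $\Lambda\cap[0,\gamma]$. The map
\[
(s_1,\dots,s_r)\mapsto\Big(\sum_{m=1}^rs_m^{\gamma+z_i}\Big)_{i=1}^r
\]
is a local diffeomorphism where the $s_m$ are positive and distinct, since its Jacobian is a nonzero multiple of a generalized Vandermonde determinant. So there are $s^+,s^-\in(0,\infty)^r$ whose images agree in the first $r-1$ coordinates and differ in the last. Choose $2r$ translates $\eta_m^\pm$ of $\eta$ with disjoint supports. Choose a smooth $\bar w(\theta_2)>0$ equal to $s_m^\pm$ near the support of $\eta_m^\pm$, and set
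\[
w^\gamma=\bar w^\gamma\Big(1+\sum_{m=1}^r(\eta_m^+-\eta_m^-)\cos2\theta\Big).
\]
By locality, the sign rule and \eqref{eq_homog},
\[
\int e_z[w]\,d\theta_2=\sum_{m=1}^r\big((s_m^+)^{\gamma+z}-(s_m^-)^{\gamma+z}\big)\int e_z[w_*]\,d\theta_2 .
\]
This vanishes for $z<\gamma$ and is nonzero for $z=\gamma$. Therefore
\begin{equation}\label{eq_delta}
\delta:=B_{11}-B_{22}=\e^\gamma(c_1\ell+c_2)+\text{higher order},\qquad c_1\ne0 .
\end{equation}
The reflection $\theta\mapsto-\theta$ preserves $g$ and $w$, and sends $\Phi$ to $(\phi_1,-\phi_2)$. By uniqueness in Proposition \ref{prop_formal}, $B_{12}=B_{21}=0$.

Now fix an integer $N>\gamma$ and replace $w^\gamma$ on $\Sigma$ by $w^\gamma+\e^N\sin2\theta$. By Lemma \ref{lem_perturb}, \eqref{eq_delta} still holds, while $B_{12}$ and $B_{21}$ both have leading term $c\,\e^N$ with $c\neq0$. Since $K$ is formally conjugate to $B$, its formal eigenvalues are
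\[
\tfrac12\Big(\tr B\pm\sqrt{\delta^2+4B_{12}B_{21}}\Big).
\]
Expanding the square root, we find that $\lambda_2(\e)$ and $\lambda_3(\e)$ have the expansions
\[
\lambda+\tfrac12\e^\gamma(\tr B\pm\delta)\pm\frac{c^2\e^{2N}}{c_1\ell+c_2}+\text{terms of order greater than }2N .
\]
As $\tr B$ and $\delta$ lie in $\R[[\cM]]$, the eigenvalues have the stated form. A function with a polyhomogeneous expansion that is $o(\e^{2N})$ must be $\cO(\e^s)$ for some $s>2N$. The remainder here violates this.
\end{proof}

If $\gamma$ is an integer, we may take $N=\gamma$ instead. The gap $\lambda_3(\e)-\lambda_2(\e)$ then has leading term $\e^{2\gamma}\sqrt{(c_1\ell+c_2)^2+4c^2}$. So $\K$ cannot in general be replaced by $\R(\ell)$ in Theorem \ref{thm_main}.

\subsection{Eigenfunctions without a limit}

The last example realizes geometrically the mechanism of Rellich's smooth matrix family with no continuous eigenvectors \cite{Rel}.

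\begin{proof}[Proof of Theorem \ref{thm_sharp}\textup{(b)}]
For small $\zeta\in\C$, let $\Omega(\e,\zeta)$ be the truncation with $w=1+\mathrm{Re}(\bar\zeta e^{2i\theta})$ on $\Sigma$. Fix a small $\e$. The domain $\Omega(\e,0)$ has an isolated double eigenvalue near $\lambda$, with eigenfunctions $F_\e(t)\cos\theta$ and $F_\e(t)\sin\theta$. By uniqueness for ordinary differential equations, $F_\e'(\e)\ne0$.

For small real $\zeta$, this eigenvalue continues to one eigenvalue on functions even in $\theta$ and one on functions odd in $\theta$. Each is simple in its class, hence smooth in $(\e,\zeta)$. Let $\varphi(\e,\zeta)$ be the first minus the second, so $\varphi(\e,0)=0$. By Hadamard's variation formula, $\partial_\zeta\varphi(\e,0)$ is a positive multiple of
\[
F_\e'(\e)^2\int_0^{2\pi}\cos2\theta\,(\cos^2\theta-\sin^2\theta)\,d\theta>0 .
\]
For complex $\zeta$, the domain $\Omega(\e,\zeta)$ is the rotation of $\Omega(\e,|\zeta|)$ through $\frac12\arg\zeta$. So for small $\zeta\ne0$ the two eigenvalues differ by $\varphi(\e,|\zeta|)>0$, and each eigenfunction is even or odd about $\theta=\frac12\arg\zeta$.

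Let $\e_N=4^{-N}$ for large $N$, and let $\chi_1\in C_c^\infty((1/2,2))$ equal $1$ near $1$. Set
\[
\zeta(\e)=\sum_Ne^{-1/\e_N}\chi_1(\e/\e_N)\big(\nu_N+i(\e-\e_N)\big),\qquad 0<\nu_N<1 .
\]
For any choice of the $\nu_N$, this function is smooth and vanishes to infinite order at $0$. Hence $M_\e=\Omega(\e,\zeta(\e))$ is the truncation by a boundary-defining function. If $\nu_N$ is small enough, then for $|\e-\e_N|\le2\nu_N$ we have
\[
\lambda_3(\e)-\lambda_2(\e)=\varphi\Big(\e,\ e^{-1/\e_N}\sqrt{\nu_N^2+(\e-\e_N)^2}\Big)>0 .
\]
The second derivative of this function at $\e_N$ is $\partial_\e^2\varphi+e^{-1/\e_N}\nu_N^{-1}\partial_\zeta\varphi$, which tends to infinity as $\nu_N\to0$. Choose $\nu_N$ so that it exceeds $e^{1/\e_N}$. The sum $\lambda_2(\e)+\lambda_3(\e)=2\lambda+\e^\gamma\tr K$ is of type $\cM$, so the assertion about second derivatives follows.

By Proposition \ref{prop_reduction}, a limit of unit eigenfunctions would be a unit element of $E$, that is, $F(t)\cos(\theta-\vartheta)$ for some $\vartheta$. Since $\arg\zeta(\e_N)=0$ and $\arg\zeta(\e_N+\nu_N)=\pi/4$, it would be even or odd about both $\theta=0$ and $\theta=\pi/8$. This is impossible.
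\end{proof}

Both examples use a boundary-defining function $\rho$ different from $x$. Theorem \ref{thm_main} covers the truncation $\rho=x$, but we do not know whether the phenomena of Theorem \ref{thm_sharp} can occur for it.

\end{document}
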